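# A short proof of the splash singularity for water waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the splash theorem of Castro, Córdoba, Fefferman, Gancedo and Gómez-Serrano. No existence theory for water waves is quoted. The unknowns are the complex velocity and the logarithm of the derivative of the Riemann map. The structure needed for the energy estimate comes from the identity $(j-k)_+=j-\min(j,k)$, and the bilinear estimates come from Young's inequality for sequences. The proof allows any set of contact points.

## 1. The result

Identify $\mathbb R^2$ with $\mathbb C$, so that $z_\alpha^\perp=iz_\alpha$. Write $H^s=H^s(\mathbb R/2\pi\mathbb Z)$.

A *water wave* consists of two objects:

- a $C^1$ family of regular curves $z(\alpha,t)$, with $z-\alpha$ periodic in $\alpha$, bounding infinitely deep water regions $\Omega(t)$;
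- bounded $2\pi$-periodic holomorphic functions $W(\cdot,t)=\phi-i\psi$ on $\Omega(t)$, which are $C^1$ in space and time up to the interface from the water side.

The velocity is $v=\nabla\phi=\nabla^\perp\psi=\overline{W'}$, and $u=v\circ z$ is its boundary value. The equations are

$$
z_t=u+cz_\alpha\ \text{ for some real function } c,\qquad \phi_t+\tfrac12|v|^2+y=0\ \text{ on the interface}. \tag{1}
$$

For $\Phi=\phi\circ z$, the second equation reads $\Phi_t=\frac12|u|^2+c\,u\cdot z_\alpha-\operatorname{Im}z$. Thus (1) is the stream-function system of [1, §2].

A *splash curve* [1, Definition 2.1] is a smooth regular curve $z^0$, with $z^0-\alpha$ periodic, that has exactly one double point $z^0(\alpha_1)=z^0(\alpha_2)$ per period. It has a connected water region on its right and vacuum on its left. That definition also imposes conditions on $(\tan(z^0/2))^{1/2}$, which we do not need.

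**Theorem A** ([1, Theorem 3.1], [2, Theorem 1.1]). *Let $z^0$ be a splash curve. Let $\nu\in H^4$ be real, with mean zero and $\nu(\alpha_1),\nu(\alpha_2)<0$. Then there is a water wave on some interval $[0,T]$ with*

$$
z(\cdot,0)=z^0,\quad (u\cdot z_\alpha^\perp)(\cdot,0)=\nu,\quad z-\alpha\in C([0,T];H^4),\quad u\in C([0,T];H^3).
$$

*For each $t\in(0,T]$ it satisfies the arc-chord condition $\inf_{\alpha\ne\beta}|z(\alpha,t)-z(\beta,t)|/|\alpha-\beta|>0$.*

The reversal $(z,W)(t)\mapsto(z,-W)(T-t)$ then gives a wave that starts embedded and ends in a splash.

### What we prove

Let $m\ge4$ be an integer. Call $z^0$ *admissible of class $H^m$* if:

1. $z^0-\alpha\in H^m$ and $z^0_\alpha\ne0$.
2. Its image is the boundary of a connected open set $\Omega^0=\Omega^0+2\pi$, with $\{y<-R\}\subset\Omega^0\subset\{y<R\}$ for some $R$.
3. The water lies on its right: for some $r_0>0$, we have $z^0(\alpha)-irz^0_\alpha(\alpha)\in\Omega^0$ for all $\alpha$ and $0<r<r_0$.

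Call $\alpha$ a *contact parameter* if $z^0(\alpha)=z^0(\beta)$ for some $\beta\neq\alpha$.

Splash curves are admissible for every $m$. Only condition 3 near the double point needs comment. The four half-arcs there bound sectors that are alternately water and vacuum. By orientation, the two arcs are tangent and oppositely directed, and they enclose two cusps. The loop $z^0([\alpha_1,\alpha_2])$ separates these cusps. Since the water is connected, the cusps are vacuum.

**Theorem 1.** *Let $z^0$ be admissible of class $H^m$. Let $\nu\in H^3$ be real, have mean zero, and be negative at every contact parameter. Let $u^0$ be the boundary velocity of the potential flow in $\Omega^0$ with $u^0\cdot (z^0_\alpha)^\perp=\nu$.*

*Suppose that $3\le s\le m-\frac12$ and $u^0\in H^s$. The last condition is automatic if $s\le m-1$ and $\nu\in H^s$.*

*Then there is a water wave on some interval $[0,T]$ with data $(z^0,u^0)$ and*

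$$
z-\alpha\in C([0,T];H^{s+1/2}),\qquad u\in C([0,T];H^s).
$$

*It satisfies the arc-chord condition for every $t\in(0,T]$.*

Taking $m=5$ and $s=4$ gives Theorem A, with more regularity than stated there. Theorem 1 also allows contact along arcs ("splats").

Splash curves are smooth by definition, but the statement in [1] also lists the hypothesis $z^0-\alpha\in H^4$. For curves that are *only* $H^4$, Theorem 1 with $s=3$ always gives a splash solution. With $s=\frac72$ it gives the full conclusion of Theorem A whenever $u^0\in H^{7/2}$. This condition plays the role of the hypothesis $\tilde\varphi(\cdot,0)\in H^{7/2}$ in the Sobolev existence theorem of [2]. The Appendix shows that some such condition is necessary for curves that are only $H^4$.

### Earlier proofs

The proof sketched in [1] and completed in [2] opens the splash with the map $(\tan(z/2))^{1/2}$. It then adapts the vortex-sheet estimates of [3] to the transformed equations. This requires Birkhoff–Rott integrals, the inversion of a layer potential, and several delicate cancellations. It also requires propagating the arc-chord condition, the Rayleigh–Taylor sign, and the distances to five singular points.

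Coutand and Shkoller [4] treat three dimensions and vorticity. They approximate the splash domain by embedded domains and use their Lagrangian well-posedness theory.

The shortest earlier route I know uses the Riemann map. Wu [6] and Hunter, Ifrim and Tataru [7] point out that the local theories of [5] and [7] are unaffected by self-intersection. The work then lies in those theories. Wu derives a quasilinear second-order equation by differentiating in time, solves it by iteration, and proves its equivalence with the original problem. Hunter, Ifrim and Tataru use estimates for the linearized and differentiated equations, Coifman–Meyer type bounds, and a mollified system. The recent paper [8] has a similar structure. These theories also give uniqueness and other conclusions that Theorem A does not assert and that we do not prove.

### What is new

We replace that local theory by the direct argument of §§2–3.

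- With $\log Z_\alpha$ as an unknown, the phase space is a vector space. No arc-chord, nondegeneracy or sign condition has to be propagated.
- One bilinear form, with Fourier kernel $\min(j,k)$, gives the transport structure, the Rayleigh–Taylor sign and the needed gain of derivatives. No singular-integral or paradifferential estimates are used.
- We add viscosity to the original first-order system and make one energy estimate. There is no linearized equation, difference estimate or constraint to recover.

Several ingredients are borrowed. The conformal equations go back to Ovsjannikov and to [5, 9]. Our system is Dyachenko's [10] in a logarithmic variable, a device due to Levi-Civita for steady waves. The inequality $A\ge1$ below is Wu's [5]. The transport form and the energy are modelled on [5, 7]. Vanishing viscosity is classical. Frequency weights adapted to the data are used to obtain continuity in time in [11, §10].

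Beyond basic analysis, we quote only the Riemann mapping theorem and two facts from [12, §§3.2, 6.2, 6.4].

- **Schauder.** Let $k\ge2$. Suppose $\Delta f\in C^{k-2,1/2}$ on one side of a $C^{k,1/2}$ arc, and $f$ is continuous up to the arc with $C^{k,1/2}$ boundary values. Then $f$ is $C^{k,1/2}$ up to any smaller arc, with a bound in terms of these data and $\sup|f|$.
- **Hopf.** A negative harmonic function that vanishes on a $C^2$ boundary arc has positive outward derivative there.

## 2. The equations and one identity

Write periodic functions as $f=\sum f_ne_n$, where $e_n=e^{-in\alpha}$. The symbol $\int$ denotes the mean over a period.

Call $f$ *holomorphic* if $f_n=0$ for $n<0$. Such a function extends to $\mathbb C_-=\{\operatorname{Im}w<0\}$ as $\sum f_ne^{-inw}$, and we use the same letter for the extension. Products of holomorphic functions are holomorphic, and their means multiply. Put

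$$
Pf=\tfrac12f_0+\sum_{n>0}f_ne_n,\qquad\text{so that}\qquad f=Pf+\overline{P\bar f}.
$$

For holomorphic $f,g$, define the Hermitian form

$$
B(f,g)=\sum_{j,k\ge0}\min(j,k)\,f_j\,\overline{g_k}\;e_{j-k}.
$$

The operator $\partial_\alpha P$ multiplies $e_{j-k}$ by $-i(j-k)_+=-ij+i\min(j,k)$. Also, $\min(j,k)$ counts the integers $n\geq 1$ with $n\le j$ and $n\le k$. Hence

$$
\partial_\alpha P(f\bar g)=f_\alpha\bar g+iB(f,g),\qquad B(f,f)=\sum_{n\ge1}\Big|\sum_{j\ge n}f_je_j\Big|^2\ge0. \tag{2}
$$

Our unknowns are two holomorphic functions $L,V$ of mean zero. In §5, $e^L$ will be the derivative of the Riemann map and $\bar V$ the velocity. Set

$$
X=e^{-L},\qquad F=P(V\bar X-\bar VX),
$$

and consider the system

$$
L_t=-FL_\alpha-F_\alpha,\qquad V_t=-FV_\alpha-X\,\partial_\alpha P|V|^2+i(1-X). \tag{3}
$$

Both right sides are holomorphic. They have mean zero, since $X$ has mean one.

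**Lemma 2.** *Define the real functions $b=2\operatorname{Re}P(V\bar X)$ and $A=1+B(V,V)\ge1$. Then*

$$
F=b-\bar VX,\qquad b_\alpha=2\operatorname{Re}(\bar XV_\alpha)-2\operatorname{Im}B(V,X), \tag{4}
$$

*and the right sides of (3) are respectively*

$$
-bL_\alpha-\bar XV_\alpha+2\operatorname{Im}B(V,X)\qquad\text{and}\qquad -bV_\alpha+i-iAX. \tag{5}
$$

*Proof.* The first identity in (4) follows from $f=Pf+\overline{P\bar f}$ with $f=\bar VX$. The second follows from (2). Since $X_\alpha=-XL_\alpha$,

$$
FL_\alpha+F_\alpha=bL_\alpha+b_\alpha-\bar V_\alpha X=bL_\alpha+\bar XV_\alpha-2\operatorname{Im}B(V,X).
$$

By (2) again,

$$
FV_\alpha+X\partial_\alpha P|V|^2=(F+\bar VX)V_\alpha+iXB(V,V)=bV_\alpha+i(A-1)X.\qquad\square
$$

## 3. Solving the system

**Proposition 3.** *Let $s\ge3$, and let $(L^0,V^0)\in H^{s-1/2}\times H^s$ be holomorphic with mean zero. For some $T>0$, system (3) has a holomorphic mean-zero solution with these data in*

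$$
C([0,T];H^{s-1/2}\times H^s)\cap C^1([0,T];H^{s-3/2}\times H^{s-1}).
$$

### Step 1. Norms

Let $\langle n\rangle=1+|n|$. We strengthen the Sobolev norms by a slowly growing weight $\rho$. Its only purpose is to give compactness in Step 4, so on a first reading one may take $\rho=1$.

By dominated convergence, choose $N_j\ge2^j$ so that the Fourier multiplier $\min(1,\langle n\rangle/N_j)$ sends $(L^0,V^0)$ to a pair of norm at most $2^{-j}$ in $H^{s-1/2}\times H^s$. Put

$$
\rho(x)=1+\sum_{j\ge1}\min(1,x/N_j),\qquad \mu_r(n)=\langle n\rangle^r\rho(\langle n\rangle),\qquad \|f\|_r^2=\sum_n\mu_r(n)^2|f_n|^2.
$$

Then $\|L^0\|_{s-1/2}+\|V^0\|_s<\infty$. The function $\rho$ increases to infinity, and $\rho(x)/x$ is nonincreasing. So for $r\ge0$,

$$
1\le \mu_r(n')/\mu_r(n)\le(\langle n'\rangle/\langle n\rangle)^{r+1}\qquad\text{if }|n|\le|n'|. \tag{6}
$$

Let $M$ be the multiplier with symbol $\mu_{s-1}$, and write $[M,f]g=M(fg)-fMg$. We claim that

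$$
\begin{aligned}
\|fg\|_r&\lesssim\|f\|_r\|g\|_r &&(r\ge1),\\
\|B(f,g)\|_r&\lesssim\|f\|_r\|g\|_r &&(r\ge2),\\
\|[M,f]g\|_{H^\sigma}&\lesssim\|f\|_{s-1+\sigma}\|g\|_{s-2+\sigma} &&(\sigma=0,\tfrac12),\\
\|B(f,g)\|_{L^\infty}&\lesssim\|f\|_1\|g\|_2 .
\end{aligned} \tag{7}
$$

By Cauchy–Schwarz, $\sum|f_n|\lesssim\|f\|_1$ and $\sum\langle n\rangle|f_n|\lesssim\|f\|_2$. This gives the last line of (7). Together with Young's inequality $\ell^2*\ell^1\subset\ell^2$, it reduces the first three lines to

$$
\begin{aligned}
\mu_r(j+k)&\lesssim\mu_r(j)+\mu_r(k),\\
\mu_r(j-k)\min(j,k)&\le k\,\mu_r(j)+j\,\mu_r(k)\qquad(j,k\ge0),\\
\langle j+k\rangle^\sigma|\mu_{s-1}(j+k)-\mu_{s-1}(k)|&\lesssim\mu_{s-1+\sigma}(j)+\langle j\rangle\mu_{s-2+\sigma}(k).
\end{aligned}
$$

The first inequality follows from (6). The second holds because $|j-k|\le\max(j,k)$. In the third, the first term on the right suffices if $|k|\le2|j|$. If $|k|>2|j|$, then (6) gives $\mu_{s-1}(j+k)/\mu_{s-1}(k)=1+O(|j|/\langle k\rangle)$, and the second term suffices. This proves (7).

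### Step 2. Viscosity

Let $\mathcal H^r$ be the space of holomorphic mean-zero pairs $U=(L,V)$ with norm $\|L\|_{r-1/2}+\|V\|_r$. Write (3) as $U_t=\mathcal N(U)$. By the first line of (7) and the exponential series, $\mathcal N:\mathcal H^r\to\mathcal H^{r-1}$ is Lipschitz on bounded sets for every $r\ge3$.

For $0<\varepsilon\le1$, consider the semilinear heat equation $U_t=\varepsilon U_{\alpha\alpha}+\mathcal N(U)$ in the form

$$
U(t)=e^{\varepsilon t\partial_\alpha^2}U^0+\int_0^te^{\varepsilon(t-\tau)\partial_\alpha^2}\mathcal N(U(\tau))\,d\tau .
$$

For $\theta=0,\frac12$, the heat operator maps $\mathcal H^{r-1}$ to $\mathcal H^{r+\theta}$ with norm at most $C_\varepsilon t^{-(1+\theta)/2}$. This bound is integrable at $t=0$.

With $\theta=0$, the contraction principle gives a solution in $C([0,T_\varepsilon);\mathcal H^s)$, which continues as long as its norm stays bounded. Repeated use of $\theta=\frac12$ shows that it is smooth for $t>0$.

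### Step 3. The energy estimate

Let $N=\|L\|_{s-1/2}+\|V\|_s$. In this step, $O(1)$ denotes a quantity bounded by a nondecreasing function of $N$ that does not depend on $\varepsilon$. By (7) and (4),

$$
\|X\|_{s-1/2},\quad \|B(V,X)\|_{s-1/2},\quad \|b\|_{s-1/2},\quad \|b_\alpha\|_{s-1},\quad \|A\|_s\quad\text{are all }O(1). \tag{8}
$$

Since $s\ge3$, the equation gives $\|V_t\|_1=O(1)$. So $A_t=2\operatorname{Re}B(V_t,V)$ is $O(1)$ in $L^\infty$. Put $a=1/A\le1$. It follows that

$$
\|a_t+(ab)_\alpha+\varepsilon a_{\alpha\alpha}\|_{L^\infty}=O(1). \tag{9}
$$

Let $\mathcal D=\partial_t+b\partial_\alpha-\varepsilon\partial_\alpha^2$. Using (5), and differentiating the second equation once, we obtain

$$
\mathcal DL+\bar XV_\alpha=2\operatorname{Im}B(V,X),\qquad \mathcal DV_\alpha-iAXL_\alpha=-b_\alpha V_\alpha-iA_\alpha X.
$$

Therefore $\ell=ML$ and $\xi=MV_\alpha$ satisfy

$$
\mathcal D\ell=-\bar X\xi+R_1,\qquad \mathcal D\xi=iAX\ell_\alpha+R_2,
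$$

where

$$
\begin{aligned}
R_1&=2M\operatorname{Im}B(V,X)-[M,b]L_\alpha-[M,\bar X]V_\alpha,\\
R_2&=-M(b_\alpha V_\alpha+iA_\alpha X)-[M,b]V_{\alpha\alpha}+i[M,AX]L_\alpha .
\end{aligned}
$$

By (7) and (8), each term of $R_1$ is $O(1)$ in $H^{1/2}$, and each term of $R_2$ is $O(1)$ in $L^2$.

Define

$$
E=\int i\ell_\alpha\bar\ell+\int a|\xi|^2+\|V\|_{s-1}^2 .
$$

The first term equals $\sum_{n\ge1}n|\ell_n|^2$, which is comparable to $\|L\|_{s-1/2}^2$. Moreover, $A\le1+C\|V\|_{s-1}^2\le1+CE$, so $\|V\|_s^2\lesssim\int|\xi|^2\lesssim(1+E)E$. Thus $N\lesssim1+E$.

We differentiate the three terms of $E$. For the first,

$$
\frac d{dt}\int i\ell_\alpha\bar\ell=2\operatorname{Re}\int i\ell_\alpha\big(-b\bar\ell_\alpha+\varepsilon\bar\ell_{\alpha\alpha}-X\bar\xi+\bar R_1\big).
$$

The $b$ term vanishes because $b$ is real. The viscous term equals $-2\varepsilon\sum n^3|\ell_n|^2\le0$. The $R_1$ term is at most $2\|\ell\|_{H^{1/2}}\|R_1\|_{H^{1/2}}$. Hence

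$$
\frac d{dt}\int i\ell_\alpha\bar\ell\le-2\operatorname{Re}\int iX\ell_\alpha\bar\xi+O(1). \tag{10}
$$

For the second, note that $\mathcal D|\xi|^2=2\operatorname{Re}(\bar\xi\,\mathcal D\xi)-2\varepsilon|\xi_\alpha|^2$. Integrating by parts and using (9),

$$
\frac d{dt}\int a|\xi|^2=\int a\,\mathcal D|\xi|^2+\int\big(a_t+(ab)_\alpha+\varepsilon a_{\alpha\alpha}\big)|\xi|^2\le2\operatorname{Re}\int iX\ell_\alpha\bar\xi+O(1). \tag{11}
$$

For the third, viscosity again has a good sign, so its derivative is at most $2\|V\|_{s-1}\|\mathcal N(U)\|_{\mathcal H^{s-1}}=O(1)$.

The integrals on the right of (10) and (11) cancel. Thus $E'\le K(E)$ for a positive nondecreasing function $K$ independent of $\varepsilon$. The value $E(0)$ is also independent of $\varepsilon$. Put $T=1/K(E(0)+1)$. Every viscous solution then exists on $[0,T]$ and satisfies $E\le E(0)+1$ there.

### Step 4. The limit

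The viscous solutions are uniformly bounded in $C([0,T];\mathcal H^s)$. By the equation, each Fourier coefficient is Lipschitz in $t$, uniformly in $\varepsilon$. Since $\rho\to\infty$, the Fourier tails are small in the unweighted space $H^{s-1/2}\times H^s$, uniformly in $t$ and $\varepsilon$.

By Arzelà–Ascoli, a sequence with $\varepsilon\to0$ converges in $C([0,T];H^{s-1/2}\times H^s)$. The continuity of $\mathcal N$ in Step 2 also holds with $\rho=1$. So the limit satisfies $U(t)=U^0+\int_0^t\mathcal N(U)\,d\tau$. This proves Proposition 3. $\square$

## 4. The initial conformal map

**Lemma 4.** *Let $z^0$ be admissible of class $H^m$. There is a conformal bijection $Z^0:\mathbb C_-\to\Omega^0$, which is $C^1$ up to $\mathbb R$, with the following properties.*

- *$Z^0-w$ is bounded and periodic.*
- *$Z^0_w=e^{L^0}$, where $L^0\in H^{m-1}$ is holomorphic with mean zero.*
- *$z^0=Z^0\circ h$, where $h'>0$ and $h-\alpha\in H^m$.*

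*Composition with $h$ is an isomorphism of $H^r$ for $0\le r\le m$.*

*Proof.* The set $G=\{e^{-iz}:z\in\Omega^0\}\cup\{0\}$ is a bounded domain with connected boundary, so it is simply connected. Let $f$ map the unit disc conformally onto $G$, with $f(0)=0$. Set

$$
Z^0(w)=w+i\log\big(f(\zeta)/\zeta\big),\qquad\zeta=e^{-iw}.
$$

Then $e^{-iZ^0}=f(\zeta)$ and $Z^0(w+2\pi)=Z^0(w)+2\pi$. Hence $Z^0$ maps $\mathbb C_-$ bijectively onto $\Omega^0$. Let $\chi$ be its inverse. The harmonic function $\operatorname{Im}\chi=\log|f^{-1}(e^{-iz})|$ is negative and tends to zero at $\partial\Omega^0$.

Each short arc of $z^0$ is $C^{m-1,1/2}$ and has a one-sided neighbourhood in $\Omega^0$ on its right. By Schauder, $\operatorname{Im}\chi$ is $C^{m-1}$ up to the arc from that side. By the Cauchy–Riemann equations, so is $\chi$. Define $h(\alpha)=\chi(z^0(\alpha))$ using these boundary values.

The function $h$ is real and $C^{m-1}$, and $h(\alpha+2\pi)=h(\alpha)+2\pi$. Its derivative equals the derivative of $\operatorname{Im}\chi$ along $iz^0_\alpha$, which is positive by Hopf. So $h$ is a diffeomorphism of $\mathbb R$. By the inverse function theorem, $Z^0$ is $C^{m-1}$ up to $\mathbb R$, with $Z^0_w\ne0$ and $Z^0\circ h=z^0$.

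The function $Z^0_w=\zeta f'(\zeta)/f(\zeta)$ has no zero in the closed disc and equals $1$ at $\zeta=0$. It therefore has a holomorphic logarithm $L^0$ of mean zero. On $\mathbb R$ we have $\operatorname{Im}L^0=(\arg z^0_\alpha)\circ h^{-1}\in H^{m-1}$. Consequently

$$
L^0=2iP\operatorname{Im}L^0\in H^{m-1},\qquad h'=|z^0_\alpha|\,e^{-\operatorname{Re}L^0\circ h}\in H^{m-1}.
$$

By the chain rule, composition with $h^{\pm1}$ is bounded on $L^2$ and on $H^m$. Interpolation gives the remaining values of $r$. $\square$

## 5. Proof of Theorem 1

### The data

Take $Z^0$, $L^0$ and $h$ from Lemma 4. For a potential $W^0$ on $\Omega^0$, put $Q^0=W^0\circ Z^0$. Then

$$
u^0\cdot(z^0_\alpha)^\perp=-\operatorname{Im}\big(\overline{u^0}z^0_\alpha\big)=-h'\,(\operatorname{Im}Q^0_\alpha)\circ h. \tag{12}
$$

The function $(\nu/h')\circ h^{-1}$ has mean zero. So (12) equals $\nu$ for exactly one holomorphic $Q^0$, up to a constant, namely the one with

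$$
Q^0_\alpha=-2iP\big[(\nu/h')\circ h^{-1}\big].
$$

The function $V^0=Q^0_\alpha e^{-L^0}$ is holomorphic with mean zero, and $u^0=\overline{V^0}\circ h$. These formulas show that $u^0\in H^s$ if $s\le m-1$ and $\nu\in H^s$.

Under the hypotheses of the theorem, $(L^0,V^0)\in H^{s-1/2}\times H^s$. Let $(L,V)$ be the solution given by Proposition 3.

### The map and the potential

Define

$$
Z=Z^0-\int_0^tFe^L\,d\tau,\qquad Q=Q^0+\int_0^t\big(-FVe^L+i(Z-w)-P|V|^2\big)\,d\tau .
$$

The functions $Z-w$ and $Q$ are bounded, periodic and holomorphic. System (3) says exactly that

$$
(e^L)_t=-(Fe^L)_\alpha,\qquad (Ve^L)_t=-(FVe^L)_\alpha+i(e^L-1)-\partial_\alpha P|V|^2 .
$$

Therefore $Z_w=e^L$ and $Q_w=VZ_w$ at all times. In particular, $Z$ and $Q$ are $C^1$ on $\{\operatorname{Im}w\le0\}\times[0,T]$.

On $\mathbb R$, (4) gives

$$
Z_t=\bar V-bZ_w,\qquad \operatorname{Im}(Z_t/Z_w)=-|X|^2\operatorname{Im}Q_\alpha . \tag{13}
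$$

By (12), the last quantity is negative at $(h(\alpha),0)$ for every contact parameter $\alpha$.

### The splash opens

*Claim: for all small $t>0$, the map $Z(\cdot,t)$ is injective on the closed half-plane.*

Suppose instead that $Z(w_j,t_j)=Z(w_j',t_j)$, with $w_j\ne w_j'$ and $t_j\downarrow0$. The differences $w_j-w_j'$ are bounded, because $Z-w$ is bounded. The average of $Z_w(\cdot,t_j)$ over the segment $[w_j,w_j']$ is zero. Since $Z_w\to1$ uniformly as $\operatorname{Im}w\to-\infty$, the segments stay at bounded depth.

After translating by periods and passing to a subsequence, $w_j\to w_*$ and $w_j'\to w_*'$. The limits are distinct, since otherwise $Z^0_w(w_*)=0$. They satisfy $Z^0(w_*)=Z^0(w_*')$. Now $Z^0$ maps $\mathbb C_-$ injectively onto $\Omega^0$ and maps $\mathbb R$ onto $\partial\Omega^0$. So both limits are real, and both are images under $h$ of contact parameters.

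Extend $Z^0$ to a $C^1$ diffeomorphism on a small disc about $w_*$. Near $(w_*,0)$ we can then write $Z(w,t)=Z^0(\lambda(w,t))$, where $\lambda$ is $C^1$ and $\lambda(w,0)=w$. By (13),

$$
\operatorname{Im}\lambda_t(w_*,0)=\operatorname{Im}(Z_t/Z_w)(w_*,0)<0 .
$$

For large $j$, the point $\lambda_j=\lambda(w_j,t_j)$ therefore satisfies $\operatorname{Im}\lambda_j<\operatorname{Im}w_j\le0$. Thus $\lambda_j\in\mathbb C_-$ and $\lambda_j\to w_*$.

The same argument at $w_*'$ gives $\lambda_j'\in\mathbb C_-$ with $\lambda_j'\to w_*'$ and $Z^0(\lambda_j')=Z^0(\lambda_j)$. This contradicts the injectivity of $Z^0$ on $\mathbb C_-$ and proves the claim.

### Conclusion

Shrink $T$ so that the claim holds on $(0,T]$. Put

$$
\Omega(t)=Z(\mathbb C_-,t),\qquad z(\alpha,t)=Z(h(\alpha),t),\qquad W=Q\circ Z^{-1}.
$$

For $t>0$ the map $Z(\cdot,t)$ is proper and injective on the closed half-plane, so $z(\cdot,t)$ parametrizes $\partial\Omega(t)$.

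Since $W'\circ Z=V$, we have $u=\bar V\circ h$. The first identity in (13) is then the first equation of (1), with $c=-(b\circ h)/h'$. Next,

$$
W_t\circ Z=Q_t-VZ_t=i(Z-w)-P|V|^2 .
$$

On $\mathbb R$, the real part of this identity is $\phi_t=-y-\frac12|v|^2$. This is the second equation of (1).

We have $Z_\alpha=e^L\in C([0,T];H^{s-1/2})$ and $V\in C([0,T];H^s)$. Since $s+\frac12\le m$, Lemma 4 gives the stated regularity of $z$ and $u$. The initial conditions hold by construction.

Finally, fix $t\in(0,T]$. The quotient $|z(\alpha,t)-z(\beta,t)|/|\alpha-\beta|$ extends continuously to the diagonal and is everywhere positive. It is invariant under $(\alpha,\beta)\mapsto(\alpha+2\pi,\beta+2\pi)$ and tends to $1$ as $|\alpha-\beta|\to\infty$. Its infimum is therefore positive.

This proves Theorem 1, and with it Theorem A. $\blacksquare$

## Appendix. Curves that are only $H^4$

This appendix is not used above. It shows that "smooth" cannot simply be replaced by "$H^4$" in Theorem A.

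**Proposition 5.** *Let $z^0$ be admissible of class $H^4$. Suppose that $z^0(\alpha)=\alpha+i\eta^0(\alpha)$ on an interval $I$ without contact parameters, and that $\eta^0$ is not $C^{3,3/4}$ on any subinterval. Suppose that $\nu$ vanishes on $I$ but not identically. Then no water wave with these data has $z-\alpha\in C([0,T];H^4)$ and $u\in C([0,T];H^3)$.*

Such data exist. Take a smooth splash curve and an arc, away from the double point, that is a graph with water below. Parametrize this arc by $x$. Add to its height a small cut-off multiple of $\sum_j2^{-j}|x-x_j|^{11/3}$, where $(x_j)$ is dense in a smaller interval $I$. This sum lies in $H^4$ locally. Its third derivative is a sum of increasing functions, with increment at least $c\,2^{-j}\delta^{2/3}$ on $[x_j,x_j+\delta]$. A smooth $\nu$ vanishing on $I$ can be chosen to satisfy the conditions of Theorem A.

*Proof.* Suppose such a wave exists. We work over a smaller interval and for small $t$, with bounds uniform in $t$. Recall that $H^k\subset C^{k-1,1/2}$.

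Locally, the interface is a graph $\eta(\cdot,t)$ bounded in $C^{3,1/2}$. Its velocity $(u_1,u_2)$, as a function of $x$, is bounded in $C^{2,1/2}$. By Schauder, $v$ is bounded in $C^{2,1/2}$ up to the graph. The pressure $p=-\phi_t-\frac12|v|^2-y$ vanishes on the graph and satisfies $\Delta p=-|\nabla v|^2$. By Schauder again, $p$ is bounded in $C^{3,1/2}$.

Let $\gamma(x,t)$ be the path of the surface particle starting at $x+i\eta^0(x)$. Its real part is the flow of $u_1$. Hence $\gamma$, $\gamma_t=v\circ\gamma$ and $\gamma_{tt}=-(\nabla p)\circ\gamma-i$ are all bounded in $C^{2,1/2}$. Consider the slope

$$
q=\eta_x(\operatorname{Re}\gamma,t)=\operatorname{Im}\gamma_x/\operatorname{Re}\gamma_x .
$$

The first expression bounds $q$ in $C^2$. The second bounds $q_{tt}$ in $C^{1,1/2}$. By Taylor's formula,

$$
q_t(\cdot,0)=\frac{q(\cdot,t)-q(\cdot,0)}{t}+O_{C^{1,1/2}}(t).
$$

So the increments of $\partial_xq_t(\cdot,0)$ over a distance $\delta$ are $O(\delta/t+t\delta^{1/2})$. Taking $t=\delta^{1/4}$ shows that $q_t(\cdot,0)\in C^{1,3/4}$.

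On the other hand, $\nu=u_2-\eta^0_xu_1=0$ on $I$ at $t=0$. Therefore

$$
q_t(\cdot,0)=\partial_xu_2-\eta^0_x\,\partial_xu_1=u_1\eta^0_{xx}.
$$

Thus $\eta^0$ is $C^{3,3/4}$ near any point where $u_1\ne0$. It follows that $u_1$, and hence $u_2$, vanishes on an interval at $t=0$. The holomorphic function $W'(\cdot,0)$ then vanishes on a boundary arc, and so vanishes identically. This contradicts $\nu\not\equiv0$. $\square$

## References

1. A. Castro, D. Córdoba, C. Fefferman, F. Gancedo, J. Gómez-Serrano, *Splash singularity for water waves*, Proc. Natl. Acad. Sci. USA 109 (2012), 733–738. arXiv:1106.2120, whose numbering we follow.
2. A. Castro, D. Córdoba, C. Fefferman, F. Gancedo, J. Gómez-Serrano, *Finite time singularities for the free boundary incompressible Euler equations*, Ann. of Math. 178 (2013), 1061–1134. arXiv:1112.2170.
3. A. Córdoba, D. Córdoba, F. Gancedo, *Interface evolution: water waves in 2-D*, Adv. Math. 223 (2010), 120–173.
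4. D. Coutand, S. Shkoller, *On the finite-time splash and splat singularities for the 3-D free-surface Euler equations*, Comm. Math. Phys. 325 (2014), 143–183.
5. S. Wu, *Well-posedness in Sobolev spaces of the full water wave problem in 2-D*, Invent. Math. 130 (1997), 39–72.
6. S. Wu, *Wellposedness and singularities of the water wave equations*, arXiv:1503.00549.
7. J. K. Hunter, M. Ifrim, D. Tataru, *Two dimensional water waves in holomorphic coordinates*, Comm. Math. Phys. 346 (2016), 483–552.
8. M. Ifrim, J. Wilkening, X. Zhao, *Local well-posedness of spatially quasiperiodic gravity water waves in two dimensions*, arXiv:2603.23908.
9. A. I. Dyachenko, E. A. Kuznetsov, M. D. Spector, V. E. Zakharov, *Analytical description of the free surface dynamics of an ideal fluid (canonical formalism and conformal mapping)*, Phys. Lett. A 221 (1996), 73–79.
10. A. I. Dyachenko, *On the dynamics of an ideal fluid with a free surface*, Dokl. Math. 63 (2001), 115–117.
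11. M. Christ, J. Colliander, T. Tao, *A priori bounds and weak solutions for the nonlinear Schrödinger equation in Sobolev spaces of negative order*, arXiv:math/0612457.
12. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
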